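\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{{\cal G}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\A}{{\cal A}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\stat}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\QED}{{\em Q.E.D.}\smallskip}

\begin{document}

\begin{center}
\Large\bf Obstructions to momentum independent r-matrices\\
for the exceptional Calogero-Moser models
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

The Calogero-Moser models of the classical root systems have r-matrices that
depend only on the coordinates, and several of these can be gauged to constants.
It is shown that this structure breaks down for the exceptional root systems.
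For $E_6$, $E_7$ and $E_8$, Lax matrices $p+B(q)$ of arbitrary size and with
arbitrary weights are considered, assuming that the momentum part is regular and
the residues of $B$ are self-adjoint. No homogeneous rational Lax matrix of this
kind has a momentum independent r-matrix. For the other potentials there is no
such r-matrix with the usual first order singularity at $q=0$. For Lax matrices
built on a single Weyl orbit, which include those of Bordner, Corrigan and
Sasaki, momentum independent r-matrices are excluded for all five exceptional
root systems, for every potential, with or without spectral parameter, and with
no restriction on their singularities. In particular, no coordinate dependent
gauge transformation of these Lax matrices leads to a constant r-matrix.

\section{Introduction}

This paper asks whether the r-matrix structure of the $gl_n$ Calogero-Moser
models \cite{C,M} has a counterpart for the exceptional root systems. We answer
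the question in the negative for two large classes of Lax representations.

A Calogero-Moser model is attached to a root system and to a rational,
trigonometric, hyperbolic or elliptic potential. Lax representations
\be
\dot L=[M,L],\qquad L=p+B(q,z),\qquad M=M(q,z),
\label{lax}\ee
where $p$ is diagonal and $z$ is an optional spectral parameter, go back to
Olshanetsky and Perelomov \cite{OP} for the classical root systems. The
exceptional cases were treated by D'Hoker and Phong \cite{dHP} and by Bordner,
Corrigan and Sasaki \cite{BCS1,BCS2}, who obtained a Lax pair on every orbit of
the Weyl group. Chalykh \cite{Ch} derived these Lax pairs from Dunkl operators.
By a theorem of Babelon and Viallet \cite{BV}, if the eigenvalues of $L$ are simple
and in involution, then locally
\be
\{L_1(z),L_2(\tilde z)\}=[r_{12}(z,\tilde z),L_1(z)]-[r_{21}(\tilde z,z),L_2(\tilde z)].
\label{rmat}\ee
That theorem gives no control over the dependence of $r$ on $q$ and $p$.

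For the classical series, $r$ can be chosen independent of $p$. This was found for
$A_n$ in \cite{AT,Skl,BS}, for the hyperbolic $C_n$ and $BC_n$ models in
\cite{ABT,Pu}, and recently for Takasaki's elliptic $BC_n$ Lax matrix \cite{T} in
\cite{DZ}. In type $A$ the dependence on $q$ can be removed as well, by a gauge
transformation. One arrives at Belavin's r-matrix in the elliptic case
\cite{H,HY}. In the degenerate cases Feh\'er and Pusztai \cite{FP} determined all
the resulting constant r-matrices and related them to the Cremmer-Gervais
r-matrix. They ended by proposing the same study for other Lie algebras.

The closest earlier work on this problem is due to Forger and Winterhalder
\cite{FW1,FW2}. They took $L$ in the simple Lie algebra or symmetric pair that
belongs to the root system, and reduced a natural ansatz for $r$ to algebraic
constraints. Among the simple Lie algebras these can be solved only for $sl_n$.
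Among the symmetric pairs solutions were found for certain complex Grassmannians,
and constant r-matrices were shown to exist for $C_n$ and $D_n$. This does not
decide the exceptional cases, whose known Lax matrices lie outside the ansatz.
To decide them one has to allow an arbitrary function $r(q)$ with values in the
tensor square of a large matrix algebra. It is also desirable to leave $L$
unspecified, since a model has many inequivalent Lax matrices.

The paper is arranged as follows. In section 2 we show that the residues of any
Calogero-Moser Lax pair are permuted by the Weyl group (Proposition 1), and we put
(\ref{rmat}) in operator form. Section 3 concerns $E_6$, $E_7$, $E_8$ and Lax
matrices of unrestricted size. There we prove that an r-matrix $r(q)$ forces
certain double and triple commutators of the residues to vanish, which
contradicts the Weyl symmetry. The outcome is Theorem 7. Section 4 treats the Lax
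matrices built on a Weyl orbit, for which the argument can be carried out at
finite $q$ and also covers $G_2$ and $F_4$. This gives Theorem 11. Section 5
collects the results, their consequences for constant r-matrices, and the cases
that they leave open. Three of the proofs are placed in appendices.

\section{Lax pairs and momentum independent r-matrices}

Let $\Phi$ be a reduced irreducible crystallographic root system spanning a
Euclidean space $\A$, with positive roots $\Phi_+$, reflections $s_\alpha$ and Weyl
group $W$. We write $\mu(q)=(\mu,q)$ for $\mu,q\in\A$. The Hamiltonian is
\be
h=\frac12(p,p)+\sum_{\alpha\in\Phi_+}v_\alpha(\alpha(q)),\qquad
v_\alpha(x)=\frac{g_\alpha^2}{x^2}+O(1)\quad(x\to0),
\ee
where $v_\alpha$ is meromorphic and $g_\alpha>0$ depends only on the length of
$\alpha$. The coordinates with respect to an orthonormal basis $H_i$ of $\A$ obey
$\{p_i,q_j\}=\delta_{ij}$.

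Let $\G\subset gl_N$ be a complex Lie algebra closed under the adjoint $\dagger$, for
instance $gl_N$ itself, and let $\A$ be embedded in $\G$ as a space of real diagonal
matrices. Denote by $\Z$ the centralizer of $\A$ in $\G$, and by $\G_\mu$
($0\neq\mu\in\A$) the weight spaces. The weights need not be roots. For a line
$\ell\subset\A$ through $0$ we put $\G_\ell=\bigoplus_{0\ne\mu\in\ell}\G_\mu$. The
components of $x\in\G$ in $\Z$, $\G_\mu$, $\G_\ell$ are indicated by the subscripts
$0$, $\mu$, $\ell$. A {\em root line} is a line $\RR\alpha$ with $\alpha\in\Phi$.

By a {\em Lax pair} we mean $\G$-valued functions of the form (\ref{lax}),
meromorphic in $q$ near $0$, which satisfy the Lax equation along the flow of $h$
and have the standard singularity: as $\ve\to0$,
\be
\ve B(\ve q,z)\to B^0(q)=\sum_{\alpha\in\Phi_+}\frac{b_\alpha}{\alpha(q)},\qquad
\ve^2M(\ve q,z)\to M^0(q)=\sum_{\alpha\in\Phi_+}\frac{X_\alpha}{\alpha(q)^2},
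\label{limit}\ee
locally uniformly for complex $q$ off the mirrors. Here $b_\alpha$ and $X_\alpha$ are
constant matrices, and we set $b_{-\alpha}=-b_\alpha$, $X_{-\alpha}=X_\alpha$. Then
$(p+B^0,M^0)$ is a Lax pair for the potentials $g_\alpha^2x^{-2}$, which we call the
{\em rational limit}. A Lax pair equal to its rational limit is called
{\em homogeneous}.

\stat{Proposition 1} {\em For any Lax pair there are $Z_\alpha\in\Z$ and
$E_\mu\in\G_\mu$, with $\mu$ on the root lines and only finitely many $E_\mu$ non-zero,
such that
\be
X_\alpha=Z_\alpha+\sum_{k\in\RR\setminus0}E_{k\alpha},\qquad
b_\alpha=\sum_{k}kE_{k\alpha},\qquad
[X_\alpha,b_\alpha]=2g_\alpha^2\,\alpha .
\label{rank1}\ee
With $\omega_\alpha^2=2g_\alpha^2(\alpha,\alpha)$ one has
$(\ad X_\alpha)^2\alpha=-\omega_\alpha^2\alpha$. The automorphism
$n_\alpha=\exp(\pi\omega_\alpha^{-1}\ad X_\alpha)$ acts on $\A$ as $s_\alpha$, and
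\be
n_\alpha E_\mu=E_{s_\alpha\mu}\qquad\forall\mu .
\label{equiv}\ee
If $\Phi$ is simply laced, then moreover
\be
[X_\alpha,E_\mu+E_{s_\alpha\mu}]=0\qquad\forall\mu\notin\RR\alpha .
\label{braid}\ee}

The proof is in appendix A. The proposition says that the reflection operators,
which are an input of the construction in \cite{BCS2}, are present in every Lax
pair. It implies that $\tr(\xi\xi')=C\,(\xi,\xi')$ on $\A$, with a constant $C>0$.

We turn to (\ref{rmat}). If a momentum independent r-matrix exists in
$gl_N\otimes gl_N$, then its orthogonal projection to $\G\otimes\G$ is one as well.
The existence of such an r-matrix is unaffected by a gauge transformation
$L\mapsto GLG^{-1}$ with $G=G(q,z)$, since this replaces $r$ by a conjugate of
$r-\sum_iG^{-1}\partial_iG\otimes H_i$ (see \cite{FP,FW2}). Hence, whenever $r(q)$ is
excluded for $L$, constant r-matrices are excluded for all these gauge transforms.

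Fix $q$, $z$, $\tilde z$, put $B=B(q,z)$ and $\tilde B=B(q,\tilde z)$, and define linear
operators on $\G$ by
\be
R\varphi=\tr_2\bigl(r_{12}(z,\tilde z)\,\varphi_2\bigr),\qquad
R'\varphi=\tr_2\bigl(r_{21}(\tilde z,z)\,\varphi_2\bigr).
\ee
We treat $R$ and $R'$ as independent unknowns. The first step, as in \cite{BS,FP},
is to separate the terms linear in $p$.

\stat{Proposition 2} {\em If $r$ is independent of $p$, then for all $\xi\in\A$ and
$\varphi\in\G$
\begin{gather}
R'[\xi,\varphi]=-[\xi,R\varphi],\label{plin}\\
[R\varphi,B]-R'[\tilde B,\varphi]=
\sum_i\bigl(\tr(\varphi\,\partial_i\tilde B)\,H_i-\tr(\varphi H_i)\,\partial_iB\bigr).
\label{pfree}
\end{gather}
Consequently $R\Z\subset\Z$, $R\G_\ell\subset\Z+\G_\ell$ and $R'\G_\ell\subset\G_\ell$ for
every line $\ell$.}

\stat{Proof} The left side of (\ref{rmat}) equals
$\sum_i(H_i\otimes\partial_i\tilde B-\partial_iB\otimes H_i)$. Pair the second tensor
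factor with $\varphi$ and compare powers of $p$. For $\varphi$ of weight $\nu$,
(\ref{plin}) reads $\nu(\xi)R'\varphi=-[\xi,R\varphi]$. So $R\varphi$ commutes with
$\nu^\perp$, and the inclusions follow. \QED

If $\varphi_0=0$, the $\G_\ell$-component of (\ref{pfree}) is
\be
[R\varphi,B]_\ell=R'\bigl([\tilde B,\varphi]_\ell\bigr)
+\Bigl(R'\bigl([\tilde B,\varphi]_0\bigr)\Bigr)_\ell .
\label{main}\ee
Most of our arguments consist of applying this equation to suitable $\varphi$ and $\ell$.

\section{Can a Lax matrix of type $E$ have an r-matrix $r(q)$?}

In this section $\Phi$ is $E_6$, $E_7$ or $E_8$, with $(\alpha,\alpha)=2$ and
$g_\alpha=g$. A Lax pair is called {\em regular} if $\Z$ is abelian. This holds, in
particular, whenever the diagonal entries of $p$ are distinct linear forms. It is
called {\em self-adjoint} if $b_\alpha^\dagger=b_\alpha$ for all $\alpha$, that is,
$E_\mu^\dagger=-E_{-\mu}$. We call $q\in\A$ {\em generic} if $\mu\mapsto\mu(q)$ is
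injective on the finite set formed by $0$, the roots and the weights of $\G$.

Until Theorem 7 we assume that the Lax pair is regular, self-adjoint and
homogeneous, so that $B=\tilde B=B^0$, and that (\ref{plin}), (\ref{pfree}) have a
solution at one generic point $q$. Note that the last term of (\ref{main}) vanishes if
$\varphi=b_\alpha$, or if $\varphi\in\G_{\ell'}$ and $\ell'$ is not a root line.

We shall work with {\em families} $y_t\in\G_{t\mu}$ ($t\in\RR\setminus0$, $\mu\neq0$)
of the form
$$y_t=[E_{t\mu_1},[E_{t\mu_2},\dots,E_{t\mu_k}]\dots].$$
They satisfy $y_t^\dagger=-y_{-t}$. We say that a family has {\em slope} $\sigma$ if
for some $\xi\in\A$
\be
R'\Bigl(\sum_tt^2y_t\Bigr)=\sum_tt\,(\sigma-\ad R\xi)\,y_t .
\label{slope}\ee
By (\ref{plin}) this is equivalent to
\be
R\Bigl(\sum_tt\,y_t\Bigr)\equiv\sum_t(\ad R\xi-\sigma)\,y_t\pmod\Z .
\label{slope2}\ee
The restriction of $R$ to $\A$ is unknown, but the next statement shows that it
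cannot make up for a difference of slopes.

\stat{Proposition 3} {\em (a) A family with two different slopes is zero.

(b) If $\alpha(\xi)=0$, then $R\xi$ commutes with all $E_{t\alpha}$. The family
$E_{t\alpha}$ has slope $C/\alpha(q)$, and any $\xi$ with $\alpha(\xi)=1$ can be used
in (\ref{slope2}).}

\stat{Proof} (a) Subtracting the two relations (\ref{slope}) gives $\zeta\in\Z$ with
$[\zeta,y_t]=(\sigma-\sigma')y_t$ for all $t$. Therefore
$0=\tr[\zeta,y_ty_{-t}]=-2(\sigma-\sigma')\tr(y_ty_t^\dagger)$.

(b) Put $\varphi=\xi$ in (\ref{pfree}) and use (\ref{plin}). The component along
$\RR\alpha$ is
$$[R\xi,b_\alpha]-[\xi,Rb_\alpha]=C\,\frac{\alpha(\xi)}{\alpha(q)}\,b_\alpha,$$
and both claims follow by decomposing this into weights. \QED

We also need a consequence of (\ref{rank1}). Let $\delta\in\Phi$, $x\in\G_\mu$ and
$m=-(\mu,\delta)\neq0$. Suppose that $x$ commutes with $E_{k\delta}$ for all $k\ne m$.
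Applying the weight zero part $\sum_kk[E_{-k\delta},E_{k\delta}]=2g^2\delta$ of
(\ref{rank1}) to $x$, we get
\be
[E_{-m\delta},[E_{m\delta},x]]=-g^2x .
\label{doublet}\ee

\stat{Proposition 4} {\em If $\nu$, $\nu'$ are not parallel and $\nu+\nu'$ is not on a
root line, then $[E_\nu,E_{\nu'}]=0$.}

\stat{Proof} For $\nu\perp\nu'$ this follows from (\ref{braid}). Otherwise $\nu,\nu'$
lie in the plane of an $A_2$ subsystem, which we embed in an $A_3$ subsystem with roots
$e_i-e_j$ ($1\le i\ne j\le4$). Write $E_{ij}^k=E_{k(e_i-e_j)}$, $Z_{ij}=Z_{e_i-e_j}$ and
$q_{ij}=(e_i-e_j)(q)$. Let $\mu=m_1e_1+m_2e_2+m_3e_3$ with $\sum m_i=0$ and
$m_1m_2m_3\neq0$. We must prove the vanishing of
\be
x_\mu:=[E_{21}^{m_2},E_{31}^{m_3}]=[E_{32}^{m_3},E_{12}^{m_1}]=[E_{13}^{m_1},E_{23}^{m_2}].
\label{xmu}\ee
The two equalities are weight $\mu$ components of (\ref{braid}). We may assume that
$\mu$ is a weight of $\G$.

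{\em Step 1: the family $x_{t\mu}$ has slope $C/\mu(q)$.} Take $\alpha=e_1-e_2$ and
$\varphi=b_\alpha$. Choose $\xi'\perp e_1-e_3$ and $\xi''\perp e_2-e_3$ with
$\alpha(\xi')=\alpha(\xi'')=1$. From Proposition 3(b) and (\ref{xmu}) we obtain
\begin{align*}
[R\varphi,B]_\mu&=\frac{m_3}{q_{31}}\Bigl(\ad R\xi'-\frac C{q_{12}}\Bigr)x_\mu
-\frac{m_3}{q_{32}}\Bigl(\ad R\xi''-\frac C{q_{12}}\Bigr)x_\mu
=\frac{m_3}{q_{13}q_{23}}(\ad R\xi-C)x_\mu,\\
[B,\varphi]_\mu&=-m_3\Bigl(\frac{m_2}{q_{13}}+\frac{m_1}{q_{23}}\Bigr)x_\mu
=-\frac{m_3\,\mu(q)}{q_{13}q_{23}}\,x_\mu,
\end{align*}
where $\xi=q_{13}\xi''-q_{23}\xi'$. Replace $\mu$ by $t\mu$, sum over $t$, and apply
(\ref{main}) with $\ell=\RR\mu$.

{\em Step 2: $[E_{41}^j,x_\mu]=0$ for $j\ne m_1$.} Put $\delta=e_4-e_1$ and
$y_t=[E_{41}^{tj},x_{t\mu}]$. By Proposition 3(b) we may add to the vector $\xi$ in
(\ref{slope2}) any vector orthogonal to the $A_2$ plane. So we may assume that
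$\delta(\xi)=0$, and then $R\xi$ commutes with all $E_{k\delta}$. The only root line in the
plane of $\mu$ and $\delta$ is $\RR\delta$, because $\mu+k\delta$ always has at least three
non-zero coordinates. Thus (\ref{main}), with $\varphi=\sum_tt\,x_{t\mu}$ and
$\ell=\RR(\mu+j\delta)$, becomes
$$
-\frac j{\delta(q)}\sum_tt\Bigl(\ad R\xi-\frac C{\mu(q)}\Bigr)y_t
=\frac j{\delta(q)}\,R'\Bigl(\sum_tt^2y_t\Bigr).
$$
Hence $y_t$ has slope $C/\mu(q)$. On the other hand $E_{41}^{tj}$ commutes with
$E_{32}^{tm_3}$, so
$$y_t=[E_{32}^{tm_3},[E_{41}^{tj},E_{12}^{tm_1}]].$$
The inner commutator is a family of type (\ref{xmu}) for the indices $1,2,4$, with weight
$\mu'=(m_1-j)e_1-m_1e_2+je_4$. If $\mu'$ is not a weight of $\G$, then $y_1=0$. If it is,
the same reasoning gives $y_t$ the slope $C/\mu'(q)\neq C/\mu(q)$, and $y_1=0$ by
Proposition 3(a).

{\em Step 3.} Let $x=x_\mu$ and $x'=[E_{32}^{m_3},E_{42}^{m_1}]\in\G_{s_\delta\mu}$. By
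(\ref{braid}), $X_\delta$ commutes with $x+x'$. Since $[\delta,x+x']=-m_1(x-x')$ and
$(\ad X_\delta)^2\delta=-4g^2\delta$, it follows that $(\ad X_\delta)^2x=-2g^2(x-x')$. By
Step 2, the weight $\mu$ component of this equation is
$$(\ad Z_{14})^2x+[E_{-m_1\delta},[E_{m_1\delta},x]]=-2g^2x .$$
Now (\ref{doublet}) and the cyclic symmetry of (\ref{xmu}) give
\be
(\ad Z_{i4})^2x=-g^2x\qquad(i=1,2,3).
\label{Zsq}\ee
Relation (\ref{braid}) also yields
$$[Z_{14},E_{12}^k]=-[E_{14}^k,E_{42}^k]=-[Z_{24},E_{12}^k],\qquad [Z_{34},E_{12}^k]=0,$$
and likewise for the other pairs from $1,2,3$. Therefore $Z_{14}+Z_{24}+Z_{34}$ commutes
with $x$. The operators $\ad Z_{i4}$ commute by regularity. If $x\ne0$, they have a joint
eigenvector on which three eigenvalues $\pm\sqrt{-1}\,g$ add up to zero. This is
impossible. \QED

The next proposition removes the last term of (\ref{main}) in the case that we need. It
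rests on the fact that the roots orthogonal to a given root form an {\em irreducible}
system, namely $A_5$, $D_6$ or $E_7$.

\stat{Proposition 5} {\em Let $\gamma\perp\delta$ be roots and $\ell=\RR(\gamma+\delta)$.
Then $\bigl(R'([B,\varphi]_0)\bigr)_\ell=0$ for all $\varphi\in\G_{\RR\gamma}$.}

\stat{Proof} By the fact just quoted, $\gamma=\eta+\eta'$ with roots $\eta,\eta'$
orthogonal to $\delta$. The vectors $\eta$ and $\gamma+\delta$ have Gram determinant $7$,
while two non-parallel roots have Gram determinant $3$ or $4$. As $7/3$ and $7/4$ are not
rational squares, $\RR\eta$ is the only root line in the plane of $\eta$ and $\ell$. For
$\varphi\in\G_{\RR\eta}$, equation (\ref{main}) therefore reduces to
$\bigl(R'([b_\eta,\varphi]_0)\bigr)_\ell=0$. The same is true for $\eta'$.

Let $f$ be a linear form on $\G_\ell$, and define $\zeta\in\Z$ by
$f((R'y)_\ell)=\tr(\zeta y)$ for $y\in\Z$. Then $\tr([\zeta,b_\eta]\varphi)=0$ for all
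$\varphi\in\G_{\RR\eta}$. So $\zeta$ commutes with every $E_{k\eta}$, and similarly with
every $E_{k\eta'}$. By regularity it commutes with $Z_\eta$ too, whence
$n_\eta\zeta=\zeta$. It follows that $\zeta$ commutes with
$n_\eta E_{k\eta'}=E_{k\gamma}$. Thus $\tr(\zeta[b_\gamma,\varphi])=0$ for all $\varphi$,
which proves the claim since $f$ was arbitrary. \QED

\stat{Proposition 6} {\em Let $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ be roots. Then
$T_t=[E_{t\alpha},E_{t\beta}]$ commutes with $E_\nu$ for all $\nu\perp\gamma$.}

\stat{Proof} By Proposition 4 and the symmetry between $\alpha$ and $\beta$, it is enough
to show that $S_t=[E_{t\delta},T_t]$ vanishes for each root $\delta$ with
$(\delta,\alpha)=1$ and $(\delta,\beta)=-1$. Choose $\xi$ with $\alpha(\xi)=1$ and
$\beta(\xi)=\delta(\xi)=0$, and put $\zeta=(Rb_\alpha)_0$. We apply (\ref{main}) with
$\varphi=b_\alpha$ and $\ell=\RR\gamma$. Since
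$[B,b_\alpha]_\ell=-\beta(q)^{-1}\sum_tt^2T_t$, Proposition 3(b) and (\ref{plin}) give
$$
R\Bigl(\sum_tt\,T_t\Bigr)\equiv\sum_t\Bigl(\ad R\xi-\frac C{\alpha(q)}\Bigr)T_t
+\frac{\beta(q)}{\gamma(q)}\sum_t[\zeta,E_{t\gamma}]\pmod\Z .
$$
Next we apply (\ref{main}) with $\varphi=\sum_tt\,T_t$ and $\ell=\RR(\gamma+\delta)$.
In view of Proposition 5 the result is
\be
R'\Bigl(\sum_tt^2S_t\Bigr)=\sum_tt\Bigl(\frac C{\alpha(q)}-\ad R\xi\Bigr)S_t
-\Bigl(1-\frac{\alpha(q)}{\gamma(q)}\Bigr)\sum_tt\,U_t(\zeta),
\label{Seq}\ee
where $U_t(\zeta)=[E_{t\delta},[\zeta,E_{t\gamma}]]$.

The expression $U_t(\zeta)$ is symmetric in $\gamma$ and $\delta$, because
$[E_{t\gamma},E_{t\delta}]=0$. By (\ref{braid}) we have $T_t=-[Z_\alpha,E_{t\gamma}]$, so
$S_t=-U_t(Z_\alpha)$ is symmetric as well. The triple $(\alpha,\delta-\alpha,\gamma)$
satisfies the same conditions as $(\alpha,\beta,\delta)$. Hence (\ref{Seq}) also holds with
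$\delta(q)$ in place of $\gamma(q)$ and another $\xi$, but with the same $S_t$ and
$U_t(\zeta)$. As $\gamma(q)\ne\delta(q)$, an affine combination of the two equations
eliminates $U_t(\zeta)$. This shows that $S_t$ has slope $C/\alpha(q)$.

Finally, $[E_{t\alpha},E_{t\delta}]=0$ by Proposition 4, so
$S_t=[E_{t\alpha},[E_{t\delta},E_{t\beta}]]$. The above argument for the triple
$(\delta,\beta,\alpha)$ gives $S_t$ the slope $C/\delta(q)$. Therefore $S_t=0$. \QED

We can now prove our first main result.

\stat{Theorem 7} {\em Consider a regular, self-adjoint Lax pair of any size for
$\Phi=E_6$, $E_7$ or $E_8$, and let $q$ be generic.

(a) If the Lax pair is homogeneous, then no momentum independent r-matrix satisfies
(\ref{rmat}) at $q$.

(b) In general, there is no momentum independent r-matrix for which
$\ve\,r(\ve q;z,\tilde z)$ and $\ve\,r(\ve q;\tilde z,z)$ stay bounded along a sequence
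$\ve\to0$, even for a single pair $z,\tilde z$.}

\stat{Proof} (a) Suppose that (\ref{plin}), (\ref{pfree}) have a solution. Fix a root
$\gamma$, let ${\cal K}$ be the Lie algebra generated by the $E_\nu$ with $\nu\perp\gamma$,
and let ${\cal C}$ be its centralizer in $\G$. For a root $\delta\perp\gamma$, the non-zero
weight components of (\ref{rank1}) and (\ref{braid}) show that $\ad Z_\delta$ preserves
${\cal K}$. Thus $\ad X_\delta$ preserves ${\cal C}$, and it acts there as $\ad Z_\delta$.
By regularity, the restrictions of these $n_\delta$ to ${\cal C}$ commute with each other.

Let $W_\gamma$ be the Weyl group of $\Phi\cap\gamma^\perp$, and let $\gamma=\alpha+\beta$.
The element $T_t$ lies in ${\cal C}$ by Proposition 6. So (\ref{equiv}) implies
\be
[E_{t\,w\alpha},E_{t\,w\beta}]=[E_{t\alpha},E_{t\beta}]
\label{fixed}\ee
for all $w$ in the commutator subgroup of $W_\gamma$. Since $\Phi\cap\gamma^\perp$ is
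irreducible and simply laced, this subgroup consists of all even elements. The roots having
scalar product $1$ with $\gamma$ form a single $W_\gamma$-orbit, of size $20$, $32$ or $56$.
Hence some $w\in W_\gamma$ exchanges $\alpha$ and $\beta$. It can be chosen even, because
there are roots orthogonal to both. Now (\ref{fixed}) gives $T_t=0$. By Proposition 4,
formula (\ref{doublet}) applies to $x=E_{t\beta}$ with $\delta=\alpha$, and yields
$g^2E_{t\beta}=-[E_{-t\alpha},T_t]=0$. Thus $b_\beta=0$, contrary to (\ref{rank1}).

(b) Evaluate (\ref{rmat}) at $(\ve q,p/\ve)$, multiply by $\ve^2$ and pass to a convergent
subsequence. By (\ref{limit}) we obtain a solution $R,R'$ of (\ref{plin}), (\ref{pfree}) for
the rational limit. This was excluded in the proof of (a). \QED

\noindent{\em Remarks.} The bound in (b) holds for any r-matrix that is a sum of terms with
at most a simple pole on a hyperplane, as are the r-matrices of \cite{AT,Skl,BS,DZ}. The proof
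also shows where the classical series escape. For $D_n$ the roots orthogonal to
$\delta=e_1+e_2$ include the isolated root $\gamma=e_1-e_2$, to which the proof of
Proposition 5 does not apply. For $A_n$ no element of $W_\gamma$ exchanges $\alpha$ and $\beta$.

\section{Lax matrices built on a Weyl orbit}

Let $\lambda$ be a non-zero element of the weight lattice of $\Phi$, and $\Lambda=W\lambda$.
We take $\G=gl_N$, with matrix units $e_{ab}$ labelled by $a,b\in\Lambda$, and
$p=\sum_aa(p)e_{aa}$. A pair $(a,b)$ is an {\em edge} if $b=s_\alpha a\ne a$ for some root
$\alpha$. By an {\em orbit Lax pair} we mean a Lax pair such that $B_{ab}=0$ unless $(a,b)$
is an edge. The Lax pairs of \cite{BCS2} have this form on each such orbit, for the untwisted
and the twisted elliptic potentials and for their degenerations. Among them are the minimal
and root type Lax pairs. Self-adjointness is not assumed in this section.

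Put $q_{ab}=(a-b)(q)$. The part of the Lax equation linear in $p$ says that
\be
B_{ab}=f_{ab}(q_{ab}),\qquad M_{ab}=-f_{ab}'(q_{ab})\qquad(a\ne b),
\label{fab}\ee
and (\ref{limit}) gives $f_{ab}(x)=\rho_{ab}/x+O(1)$. The diagonal entries of (\ref{rank1})
show that $\rho_{ab}\ne0$ for every edge. Since $n_\alpha$ acts on $\A$ as $s_\alpha$, it is
conjugation by a monomial matrix whose underlying permutation is $s_\alpha$. So (\ref{equiv})
has the following consequence.

\smallskip\noindent
$(*)$ {\em A Laurent monomial in the $\rho_{ab}$ that is invariant under diagonal conjugation
keeps its value when all its indices are moved by an element of $W$.}
\smallskip

Below, $q$ is a general point near $0$, that is, one that avoids the zeros and poles of
finitely many non-zero meromorphic functions. For an edge $(c,d)$ parallel to a root $\alpha$
we define
\be
\varphi_{cd}=\tilde B_{cd}e_{cd}+\tilde B_{dc}e_{dc},\qquad Y=R\varphi_{cd}.
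\ee
The matrix $[\tilde B,\varphi_{cd}]$ has zero diagonal, so the last term of (\ref{main}) is
absent. The off-diagonal entries of $Y$ sit on the edges $(a,a')$ parallel to $\alpha$. For
each such edge, the $(a,a)$ entry of (\ref{pfree}) is
\be
Y_{aa'}B_{a'a}-B_{aa'}Y_{a'a}=\kappa\,(a,\alpha)\neq0 ,
\label{diag}\ee
where $\kappa$ is the derivative of $\tilde B_{cd}\tilde B_{dc}$ with respect to $\alpha(q)$.
We shall contradict (\ref{diag}) in each case.

\subsection{Obstructions of rank two}

\stat{Proposition 8} {\em Suppose that the roots in some plane form a system of type $A_2$ or
$G_2$, and that some point of $\Lambda$ is orthogonal to none of them. Then no orbit Lax pair
on $\Lambda$ has a momentum independent r-matrix.}

\stat{Proof} Let $m=3$ or $6$, respectively. The reflections in these roots move the given
point over the vertices of a $2m$-gon inscribed in a circle. Measured from the mirror of a root
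$\alpha$ in the plane, the vertices have angles $\pm\theta_j$, where $\theta_j=\theta+2\pi j/m$.
The direction of a chord is determined by the sum of its two angles modulo $2\pi$, and the edges
are the chords whose sum lies in $2\pi{\mathbb Z}/m$. We can arrange that
\be
4\theta+2\pi l/m\not\equiv0\pmod{2\pi}\qquad(l=1,\dots,m-1).
\label{theta}\ee
For $m=3$ this is achieved by replacing $\theta$ by a suitable $\theta_j$. For $m=6$ it holds
automatically: $\tan\theta\in{\mathbb Q}\sqrt3$ since $\lambda$ is a weight, and
$\theta\notin\pi{\mathbb Z}/6$, so $\theta\notin\pi{\mathbb Z}/12$.

Let $c,d$ be the vertices $\theta_0,-\theta_0$, and let $a,b,a',b'$ be the vertices
$\theta_1,\theta_{-1},-\theta_1,-\theta_{-1}$. The chords $(a,b)$ and $(a',b')$ have sums
$\pm2\theta$ and are not edges. The non-zero entries of $[\tilde B,\varphi_{cd}]$ with weights
in our plane belong to chords with sums $\pm(2\theta+2\pi l/m)$, $l=1,\dots,m-1$. By
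(\ref{theta}) none of them is parallel to $(a,b)$ or $(a',b')$. Hence (\ref{main}) forces the
$(a,b)$ and $(b',a')$ entries of $[Y,B]$ to vanish:
$$Y_{aa'}B_{a'b}=B_{ab'}Y_{b'b},\qquad Y_{b'b}B_{ba'}=B_{b'a}Y_{aa'}.$$
Thus $DY_{aa'}=0$, where
\be
D=B_{a'b}B_{ba'}-B_{ab'}B_{b'a}.
\label{D}\ee
The edges $(a',b)$ and $(a,b')$ have sums $\mp4\pi/m$ and are not parallel. The two terms of $D$
therefore have poles on different mirrors, so $D\ne0$ and $Y_{aa'}=0$. Exchanging primed and
unprimed letters gives $Y_{a'a}=0$, which contradicts (\ref{diag}). \QED

If $\Phi=G_2$ and $\lambda$ lies on a mirror, then all chords are edges and the diagonal of $Y$
enters these equations. The conclusion is nevertheless the same.

\stat{Proposition 9} {\em If $\Phi=G_2$ and $\Lambda$ has six elements, then no orbit Lax pair
on $\Lambda$ has a momentum independent r-matrix.}

\stat{Proof} See appendix B. \QED

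\subsection{The minuscule orbits and the general case}

The minuscule orbits of $E_6$ and $E_7$ contain no polygon of the kind used in Proposition 8.
Their obstruction comes from two inequivalent $8$-element orbits of a $D_4$ subsystem.

\stat{Proposition 10} {\em Let $\Phi$ be simply laced. Suppose that $\Lambda$ contains an orbit
of a parabolic subgroup of type $D_5$ whose projection to the span of $D_5$ is a multiple of the
set of weights of a half-spin representation. Then no orbit Lax pair on $\Lambda$ has a momentum
independent r-matrix.}

\stat{Proof} See appendix C. \QED

\stat{Theorem 11} {\em Let $\Phi$ be $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. No orbit Lax pair has
a momentum independent r-matrix. This holds for every orbit and every potential, with or without
spectral parameter, and whatever the dependence of $r$ on $q$.}

\stat{Proof} For $G_2$ combine Propositions 8 and 9. In the other cases, suppose that $r(q)$
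exists. By Proposition 8, every $A_2$ subsystem contains a root orthogonal to $\lambda$.

In an irreducible simply laced system this makes $\lambda$ proportional to a minuscule weight.
Indeed, take $\lambda$ dominant. A positive root $\beta$ with $(\lambda,\beta)>0$ can be raised to
the highest root by adding simple roots one at a time. If the scalar product with $\lambda$ grew at
some step $\beta'\to\beta'+\alpha_i$, then the $A_2$ spanned by $\beta'$ and $\alpha_i$ would contain
no root orthogonal to $\lambda$. So $(\lambda,\beta)$ takes only one positive value on $\Phi$.

This rules out $E_8$, which has no minuscule weight. For $F_4$ we apply it to the two $D_4$
systems formed by the long and by the short roots. The first makes $\lambda$ proportional to a
short root, and the second makes it proportional to a long root, which is absurd. For $E_6$ and
$E_7$ the minuscule orbits decompose as $27=16+10+1$ under $D_5$ and $56=27+27+1+1$ under $E_6$,
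so Proposition 10 applies. \QED

\section{Conclusion}

We have studied the equation (\ref{rmat}) for Calogero-Moser Lax matrices $L=p+B(q,z)$, with $r$
independent of the momenta and otherwise unknown. There are two results.

The first concerns $E_6$, $E_7$, $E_8$ and every Lax pair whose momentum part is regular and whose
residues are self-adjoint. Neither the size nor the weights of $L$ are restricted. If
$B=\sum_\alpha b_\alpha/\alpha(q)$ and $M=\sum_\alpha X_\alpha/\alpha(q)^2$, then $r(q)$ does not
exist. For general $B$ and $M$ there is no $r(q)$ of order $1/|q|$ at the origin.

The second concerns the Lax pairs built on a Weyl orbit. Here $r(q)$ does not exist for any of
the five exceptional root systems. The Lax matrices of \cite{AT,Skl,BS,Pu,DZ} are built on the orbits
$\{e_i\}$ and $\{\pm e_i\}$ and do have such r-matrices. We therefore arrive at the following
alternative: {\em an irreducible reduced root system admits an orbit Lax pair with a momentum
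independent r-matrix if and only if it is classical.}

Since a constant r-matrix in any $q$-dependent gauge yields an r-matrix $r(q)$ for $L$, the
passage to constant r-matrices of \cite{FP,HY,FW2} has no analogue for the exceptional orbit Lax
pairs, nor for any regular, self-adjoint, homogeneous Lax pair of type $E$.

Some cases remain open. We have not treated Lax matrices with non-abelian $\Z$, or Lax matrices for
$G_2$ and $F_4$ other than those of section 4. In particular, the $G_2$, $F_4$ and $E_8$ matrices
with zero weights in \cite{dHP} are not covered. We also do not know whether the growth condition
in Theorem 7(b) can be dropped.

\appendix

\section{Proof of Proposition 1}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The part of the Lax equation for $(p+B^0,M^0)$ that is linear in $p$ gives
$[p,X_\alpha]=\alpha(p)b_\alpha$ for every $\alpha$, since the functions $\alpha(q)^{-2}$ are linearly
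independent. This proves the first two formulae in (\ref{rank1}). The remaining part is
\be
\sum_{\alpha,\beta\in\Phi_+}\frac{[X_\alpha,b_\beta]}{\alpha(q)^2\beta(q)}
=\sum_{\alpha\in\Phi_+}\frac{2g_\alpha^2\,\alpha}{\alpha(q)^3}.
\label{A1}\ee
The third order pole on $\alpha(q)=0$ gives the last formula in (\ref{rank1}). Hence $\ad X_\alpha$
annihilates $\alpha^\perp$, and
$$(\ad X_\alpha)^2\alpha=-(\alpha,\alpha)[X_\alpha,b_\alpha]=-\omega_\alpha^2\alpha.$$
So $n_\alpha$ acts on $\A$ as $s_\alpha$, and it maps $\G_\mu$ to $\G_{s_\alpha\mu}$.

The second order pole of (\ref{A1}) gives $\sum_{\beta\ne\alpha}[X_\alpha,b_\beta]/\beta(q)=0$ for
$q\in\alpha^\perp$. We decompose this according to the weights $\nu\neq0$ of $\alpha^\perp$. If
$\mu=k_\mu\beta$ projects to $\nu$, then $k_\mu/\beta(q)=k_\mu^2/\nu(q)$ on $\alpha^\perp$. Therefore
\be
\Bigl[X_\alpha,\sum_{\mu\in\nu+\RR\alpha}k_\mu^2E_\mu\Bigr]=0 .
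\label{A2}\ee
The sum in (\ref{A2}) is thus fixed by $n_\alpha$. As $k_\mu^2$ is $W$-invariant, comparing weight
components proves (\ref{equiv}) for $\mu\notin\RR\alpha$. For $\mu\in\RR\alpha$ it follows from
$n_\alpha X_\alpha=X_\alpha$. If $\Phi$ is simply laced, the points of $\nu+\RR\alpha$ on root lines
form at most one $s_\alpha$-orbit, and (\ref{A2}) reduces to (\ref{braid}).

\section{Proof of Proposition 9}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here $\Lambda$ is a regular hexagon. Label its vertices $c,a,a',d,b',b$ in cyclic order, so that
$(a,a')$ and $(b,b')$ are parallel to the diameter $(c,d)$. The non-zero entries of
$[\tilde B,\varphi_{cd}]$ join $c$ or $d$ to one of the other four vertices. None of these chords is
parallel or perpendicular to $(c,d)$. By (\ref{main}), $[Y,B]$ vanishes on the four sides of the
rectangle $a,a',b',b$, in both orientations.

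The sides $(a,a')$ and $(b,b')$ give $Y_{aa}=Y_{a'a'}$ and $Y_{bb}=Y_{b'b'}$. With
$\zeta=Y_{aa}-Y_{bb}$, the entries $(a,b)$ and $(b',a')$ read
$$
Y_{aa'}B_{a'b}-B_{ab'}Y_{b'b}+\zeta B_{ab}=0,\qquad
Y_{b'b}B_{ba'}-B_{b'a}Y_{aa'}-\zeta B_{b'a'}=0 .
$$
We eliminate $Y_{b'b}$, and then exchange primed and unprimed letters. With $D\ne0$ as in (\ref{D}),
this gives
$$
DY_{aa'}=\zeta(B_{ab'}B_{b'a'}-B_{ab}B_{ba'}),\qquad
DY_{a'a}=\zeta(B_{a'b'}B_{b'a}-B_{a'b}B_{ba}).
$$
Put $A_{ijk}=B_{ij}B_{jk}B_{ki}-B_{ik}B_{kj}B_{ji}$. We insert the last formulae in (\ref{diag}). We
do the same with $a,a'$ and $b,b'$ exchanged, which reverses the signs of both $D$ and $\zeta$. Since
$(a,\alpha)=(b,\alpha)$, we find
\be
0\ne\kappa\,(a,\alpha)D=\zeta(A_{aa'b}-A_{aa'b'})=\zeta(A_{bb'a}-A_{bb'a'}).
\label{B1}\ee
It remains to see that the two differences in (\ref{B1}) are distinct functions of $q$. We check this
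in the rational limit.

Call a cycle of edges {\em reversible} if the product of the $\rho_{ij}$ along it is the same for
both orientations. By $(*)$, a cycle that is reversed by a reflection is reversible. This applies to
the trapezoid $(a',a,c,b)$ and to the isosceles triangle $(a,c,b)$. Hence their difference, the right
triangle $(a',a,b)$, is reversible. The four triangles in (\ref{B1}) are $W$-conjugate, so they all
have the same product $\rho\ne0$, in either orientation. Thus
$\ve^3A_{ijk}(\ve q)\to2\rho/(q_{ij}q_{jk}q_{ki})$ for each of them. With $x=q_{aa'}=q_{bb'}$ and
$y=q_{ab}=q_{a'b'}$ we obtain
$$
\ve^3(A_{aa'b}-A_{aa'b'})(\ve q)\to-\frac{4\rho}{y(y^2-x^2)},\qquad
\ve^3(A_{bb'a}-A_{bb'a'})(\ve q)\to\frac{4\rho}{y(y^2-x^2)} .
$$
So (\ref{B1}) fails at a general point $q$.

\section{Proof of Proposition 10}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

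Write the roots of $D_5$ as $\pm u_i\pm u_j$, and let $D_4$ consist of those orthogonal to $u_5$. The
given $16$-element orbit splits into two $D_4$-orbits $O$ and $O'$. By triality the span of $D_4$ has
an orthonormal basis $e_1,\dots,e_4$, each of the form $\frac12(\pm u_1\pm u_2\pm u_3\pm u_4)$, with the
following properties. The roots of $D_4$ are $\pm e_i\pm e_j$. Up to scale and translation,
$O=\{\pm e_i\}$, and $O'$ consists of the vectors $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ with a fixed
parity of signs. We label the points of $O$ by $i\in\{\pm1,\dots,\pm4\}$, with $e_{-i}=-e_i$. The pair
$(i,k)$ is an edge exactly when $k\neq\pm i$.

We first need an identity for $B$. The $(i,-i)$ entry of the Lax equation gives $[M,B]_{i,-i}=0$. By
(\ref{fab}), its second order pole on $q_{ik}=0$ yields $\rho_{ik}f_{k,-i}=\rho_{-k,-i}f_{i,-k}$.
Replacing $k$ by $-k$ shows that $f_{-k,-i}/f_{ik}$ is constant, and hence equal to
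$\rho_{-k,-i}/\rho_{ik}$. Therefore
\be
B_{ik}B_{k,-i}=B_{i,-k}B_{-k,-i}\qquad(k\ne\pm i).
\label{C1}\ee

Let $\ell=\RR e_i$, and let $(c,d)$ be an edge joining $O$ to $O'$. It is parallel to a root
$\eta=\pm u_j\pm u_5$. Every vector $e_i+k\eta$ has at least three non-zero $u$-coordinates, so $\RR\eta$
is the only root line in the plane of $\ell$ and $\eta$. Equation (\ref{main}) with $\varphi=e_{cd}$ thus
reduces to
\be
\bigl(R'(e_{cc}-e_{dd})\bigr)_\ell=0 .
\label{C2}\ee
These edges form the graph of a $4$-cube on $O\cup O'$, which is connected. So (\ref{C2}) holds for all
$c,d\in O\cup O'$.

Now let $(c,d)$ be an edge within $O'$, parallel to $e_i-e_k$. No two points of $O'$ differ by a multiple
of $e_i$, so $[\tilde B,e_{cd}]_\ell=0$. By (\ref{main}) and (\ref{C2}) we get $[Re_{cd},B]_{i,-i}=0$. In
view of (\ref{C1}), this says that $Re_{cd}$ is annihilated by the linear form
$$\Delta_{ik}(y)=\frac{y_{ik}}{B_{ik}}-\frac{y_{-k,-i}}{B_{-k,-i}} .$$
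For the other edges within $O'$, both entries of $Re_{cd}$ occurring here vanish. These two entries have
the same weight, so (\ref{plin}) transfers the result to $R'$:
\be
\Delta_{ik}(Re_{cd})=\Delta_{ik}(R'e_{cd})=0\qquad\hbox{for all edges $(c,d)$ within $O'$ and all $k\ne\pm i$.}
\label{C3}\ee

Choose an edge $(c,d)$ within $O'$ parallel to $e_1-e_2$, and let $Y=R\varphi_{cd}$. By (\ref{C3}) we may
put $y=Y_{12}/B_{12}=Y_{-2,-1}/B_{-2,-1}$. Along a root line of $D_4$, the matrix $[\tilde B,\varphi_{cd}]$ is
supported on edges within $O'$. So (\ref{main}) and (\ref{C3}) give $\Delta_{ik}([Y,B])=0$ for all
$k\ne\pm i$. With $\chi_i=Y_{ii}+Y_{-i,-i}$, the cases $(i,k)=(3,4),(1,3),(1,4)$ read
$$\chi_3=\chi_4,\qquad y\,\tau_k+\chi_1-\chi_k=0\quad(k=3,4),$$
where
$$\tau_k=\frac{B_{12}B_{2k}}{B_{1k}}+\frac{B_{-k,-2}B_{-2,-1}}{B_{-k,-1}} .$$
Hence $y(\tau_3-\tau_4)=0$. The ordered triples $(1,2,k)$ and $(-k,-2,-1)$, for $k=3,4$, are all conjugate
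under the Weyl group of $D_4$. By $(*)$,
$$\ve\,\tau_k(\ve q)\to2\,\frac{\rho_{12}\rho_{23}}{\rho_{13}}\Bigl(\frac1{q_{12}}+\frac1{q_{2k}}\Bigr).$$
Thus $\tau_3\ne\tau_4$ at a general point $q$, and $Y_{12}=0$. Exchanging $1$ and $2$ gives $Y_{21}=0$. This
contradicts (\ref{diag}).

\end{document}
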